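\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\ct}{\cdot}
\newcommand{\wl}{\mathbin{\triangleleft}}
\newcommand{\wri}{\mathbin{\triangleright}}
\newcommand{\I}{{\downdownarrows}}
\newcommand{\EH}{\mathsf{EH}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\lnat}{\mathsf{nat}_\lambda}
\newcommand{\rnat}{\mathsf{nat}_\rho}
\newcommand{\lid}{\mathsf{lid}}
\newcommand{\Syl}{\mathsf{Syl}}
\newcommand{\defeq}{:\equiv}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A Short Proof of Syllepsis in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In homotopy type theory, the \emph{Eckmann-Hilton} argument produces a path
$\EH(p,q) : p \ct q = q \ct p$ for any two 2-loops $p$ and $q$. Sojakova
\cite{sojakova} showed that on 3-loops this path satisfies \emph{syllepsis}:
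$\EH(q,p) = \EH(p,q)^{-1}$. We give a shorter proof of the same equation, for the
same term $\EH$, using only path induction. The extra dimension of $q$ lets us
free an endpoint of $p$ in the syllepsis equation itself, so we may assume that
$p$ is reflexivity. By symmetry we may assume the same of $q$, and then both
sides compute to reflexivity.
\end{abstract}


\section{The Eckmann-Hilton Argument}
Syllepsis was derived from path induction by Sojakova \cite{sojakova}, in work
later published with Kavvos \cite{sk}. Rijke \cite{rijke} described another
approach, through the unit and interchange laws for the three compositions of
3-paths. There are also proofs in settings with more structure. Finster, Reutter,
Rice, and Vicary \cite{frrv} use strict units, and Finster, Rice, and Vicary
\cite{frv} use strict associativity as well. Cheng and Corner \cite{cc} treat
categories with three monoidal structures and strict interchange. The Cubical
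Agda library \cite{cubical} uses the interval and its primitive Kan composition.

The closest of these to our proof is \cite{sojakova}. After defining $\EH$, that
proof evaluates it when one argument is reflexivity, identifies its two
naturality squares with pastings of other squares, cuts the syllepsis hexagon
into a square and two triangles, fills the pieces, and glues them back together.
We keep its idea of freeing the endpoint of a loop, but need none of these
computations. Our three lemmas are definitions, and the computation rules in them
hold judgmentally. Once they are in place, syllepsis follows from one path
induction, used twice, and the law $(\alpha^{-1})^{-1} = \alpha$.

We work in intensional Martin-L\"of type theory, without univalence, function
extensionality, or higher inductive types. Path induction includes its based
form, with the usual computation rule \cite[\S 1.12]{hott}. We write $\equiv$ for
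judgmental equality and $1_a$, or just $1$, for reflexivity. Concatenation and
inversion satisfy $1 \ct 1 \equiv 1$ and $1^{-1} \equiv 1$.

The rest of this section recalls the definition of $\EH$. Take points $a,b,c$ of
any type, 1-paths $u,v : a = b$ and $x,y : b = c$, and 2-paths $\alpha : u = v$
and $\beta : x = y$. We use the standard unit laws, whiskerings, naturality
squares, parallel composition, and exchange law:
\begin{align*}
\lambda_u &: 1_a \ct u = u
  & \rho_u &: u \ct 1_b = u \\
u \wl \beta &: u \ct x = u \ct y
  & \alpha \wri x &: u \ct x = v \ct x \\
\lnat(\alpha) &: (1_a \wl \alpha) \ct \lambda_v = \lambda_u \ct \alpha
  & \rnat(\alpha) &: (\alpha \wri 1_b) \ct \rho_v = \rho_u \ct \alpha \\
\alpha * \beta &: u \ct x = v \ct y
  & \ex(\alpha,\beta) &: (u \wl \beta) \ct (\alpha \wri y)
      = (\alpha \wri x) \ct (v \wl \beta)
\end{align*}
Each is defined by induction on all the paths involved, and is reflexivity when
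they all are. In particular,
\begin{equation}\label{eq:units}
\lambda_{1_a} \equiv 1_{1_a} \equiv \rho_{1_a}.
\end{equation}
A square $\theta : u \ct 1_b = 1_a \ct v$ with two trivial sides gives a path
$\I\theta \defeq \rho_u^{-1} \ct \theta \ct \lambda_v : u = v$. So for 2-loops
$p,q : 1_a = 1_a$, equation \eqref{eq:units} allows us to form
$\I\lnat(p) : 1_a \wl p = p$ and $\I\rnat(q) : q \wri 1_a = q$. Combining these
with the exchange law shows that $p$ and $q$ commute:

\begin{theorem}[Eckmann-Hilton]
Let $e$ be a point of a type $B$ and let $p,q : 1_e = 1_e$. The following term
has type $p \ct q = q \ct p$:
\begin{equation}\label{eq:EH}
\EH(p,q) \defeq \big(\I\lnat(p) * \I\rnat(q)\big)^{-1} \ct \ex(q,p) \ct
\big(\I\rnat(q) * \I\lnat(p)\big).
\end{equation}
\end{theorem}

Up to notation, this is the term of \cite[Theorem 1]{sojakova}. When $p$ and $q$
are both reflexivity, all three factors compute to reflexivity, and so
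\begin{equation}\label{eq:EH11}
\EH(1,1) \equiv 1.
\end{equation}
Equations \eqref{eq:units} and \eqref{eq:EH11} are all that we will use about the
eight operations above and $\I$, apart from their types. The proof therefore does
not depend on other details of their implementation.


\section{Eckmann-Hilton as the Lid of a Box}
Formula \eqref{eq:EH} starts from one square, $\ex(q,p)$, and replaces each of
its four edges with the help of a further square. These five squares are the
floor and walls of an open box, and $\EH(p,q)$ is its lid. The upright edges of
this box are reflexivities, which is why we could apply $\I$ to the walls. Path
induction extends the formula to arbitrary upright edges. This is a version of
the familiar composition of open boxes (see Licata and Brunerie \cite{lb}),
chosen so that it computes to \eqref{eq:EH}.

\begin{lemma}\label{lem:lid}
In any type, consider paths $k_i : a_i = b_i$ for $i = 0,1,2,3$, together with
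paths $f,g,h,j$ and $f',g',h',j'$ arranged as follows:
\begin{center}
\begin{tikzpicture}
\node (b0) at (0,5.4) {$b_0$};
\node (b1) at (0,0) {$b_1$};
\node (b2) at (7.2,5.4) {$b_2$};
\node (b3) at (7.2,0) {$b_3$};
\node (a0) at (2.4,3.6) {$a_0$};
\node (a1) at (2.4,1.8) {$a_1$};
\node (a2) at (4.8,3.6) {$a_2$};
\node (a3) at (4.8,1.8) {$a_3$};
\draw[->] (a0) -- node[left]{$f$} (a1);
\draw[->] (a1) -- node[below]{$g$} (a3);
\draw[->] (a0) -- node[above]{$h$} (a2);
\draw[->] (a2) -- node[right]{$j$} (a3);
\draw[->] (b0) -- node[left]{$f'$} (b1);
\draw[->] (b1) -- node[below]{$g'$} (b3);
\draw[->] (b0) -- node[above]{$h'$} (b2);
\draw[->] (b2) -- node[right]{$j'$} (b3);
\draw[->] (a0) -- node[above right]{$k_0$} (b0);
\draw[->] (a1) -- node[below right]{$k_1$} (b1);
\draw[->] (a2) -- node[above left]{$k_2$} (b2);
\draw[->] (a3) -- node[below left]{$k_3$} (b3);
\node at (3.6,2.7) {$\theta$};
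\node at (1,2.7) {$\alpha$};
\node at (3.6,0.7) {$\beta$};
\node at (3.6,4.75) {$\gamma$};
\node at (6.2,2.7) {$\delta$};
\end{tikzpicture}
\end{center}
Given a floor $\theta : f \ct g = h \ct j$ and walls
\begin{align*}
\alpha &: f \ct k_1 = k_0 \ct f' & \beta &: g \ct k_3 = k_1 \ct g' \\
\gamma &: h \ct k_2 = k_0 \ct h' & \delta &: j \ct k_3 = k_2 \ct j'
\end{align*}
there is a term $\lid(\alpha,\beta;\theta;\gamma,\delta) : f' \ct g' = h' \ct j'$.
When all four $k_i$ are reflexivities,
\begin{equation}\label{eq:lid}
\lid(\alpha,\beta;\theta;\gamma,\delta) \equiv
(\I\alpha * \I\beta)^{-1} \ct \theta \ct (\I\gamma * \I\delta).
\end{equation}
\end{lemma}

\begin{proof}
The eight points are independent variables, so we can perform induction on
$k_0,k_1,k_2,k_3$, quantifying over the remaining data. The walls then give
$\I\alpha : f = f'$, $\I\beta : g = g'$, $\I\gamma : h = h'$, and
$\I\delta : j = j'$. The right-hand side of \eqref{eq:lid} is thus a composite
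$f' \ct g' = f \ct g = h \ct j = h' \ct j'$, and we take it as the definition.
\end{proof}

\noindent Comparing \eqref{eq:EH} with \eqref{eq:lid}, for all 2-loops $p,q$ we have
\begin{equation}\label{eq:EHlid}
\EH(p,q) \equiv \lid\big(\lnat(p),\rnat(q);\ \ex(q,p);\ \rnat(q),\lnat(p)\big).
\end{equation}


\section{Eckmann-Hilton with a Free Endpoint}
We next extend both $\EH(p,q)$ and $\EH(q,p)$ from loops $p : 1_e = 1_e$ to paths
$p : 1_e = v$. In \eqref{eq:EHlid}, the floor and the two walls involving $p$
already make sense for such a path. Only the walls involving $q$ need to be
extended, and for this we ask that $q$ belong to a family of 2-loops, one at each
point. Throughout this section, fix a type $B$ and a function
\[ Q : \prod_{x : B} (1_x = 1_x). \]

\begin{lemma}\label{lem:walls}
For all $x,y : B$ and $v : x = y$ there are terms
\begin{align*}
H(v) &: v = v
  & &\text{with} & H(1_x) &\equiv Q(x), \\
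R(v) &: (Q(x) \wri v) \ct \lambda_v = \lambda_v \ct H(v)
  & &\text{with} & R(1_x) &\equiv \rnat(Q(x)), \\
L(v) &: (v \wl Q(y)) \ct \rho_v = \rho_v \ct H(v)
  & &\text{with} & L(1_x) &\equiv \lnat(Q(x)).
\end{align*}
\end{lemma}

\begin{proof}
Define $H$, and then $R$ and $L$, by induction on $v$, using the clauses on the
right. The last two clauses are well-typed because
$\lambda_{1_x} \equiv \rho_{1_x}$ by \eqref{eq:units}.
\end{proof}

Now fix $e : B$ and put $q \defeq Q(e)$. The new walls give two proofs that $H$
is natural, running in opposite directions. (The view of Eckmann-Hilton as the
naturality of a homotopy induced by a 2-loop is not new; see Baker \cite{baker}.)

\begin{lemma}\label{lem:free}
For all $v : e = e$ and $p : 1_e = v$ there are terms
\[ E(v,p) : p \ct H(v) = q \ct p \qquad\text{and}\qquad
   F(v,p) : q \ct p = p \ct H(v), \]
both filling the square
\begin{center}
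\begin{tikzpicture}
\node (N0) at (0,1.6) {$1_e$};
\node (N1) at (0,0) {$v$};
\node (N2) at (3,1.6) {$1_e$};
\node (N3) at (3,0) {$v$};
\draw[->] (N0) -- node[above]{$q$} (N2);
\draw[->] (N0) -- node[left]{$p$} (N1);
\draw[->] (N1) -- node[below]{$H(v)$} (N3);
\draw[->] (N2) -- node[right]{$p$} (N3);
\end{tikzpicture}
\end{center}
such that for every 2-loop $p : 1_e = 1_e$,
\[ E(1_e,p) \equiv \EH(p,q) \qquad\text{and}\qquad F(1_e,p) \equiv \EH(q,p). \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lid} in the type $e = e$ and define
\begin{align*}
E(v,p) &\defeq \lid\big(\lnat(p),R(v);\ \ex(q,p);\ R(1_e),\lnat(p)\big), \\
F(v,p) &\defeq \lid\big(L(1_e),\rnat(p);\ \ex(p,q);\ \rnat(p),L(v)\big).
\end{align*}
The edges of the two boxes are listed below, with $1$ standing for $1_e$. Since
$H(1_e) \equiv q$, each floor and wall has exactly the type that
Lemma~\ref{lem:lid} requires.
\[
\renewcommand{\arraystretch}{1.3}
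\begin{array}{c|cccc|cccc|cccc}
 & k_0 & k_1 & k_2 & k_3 & f & g & h & j & f' & g' & h' & j' \\ \hline
E & \lambda_1 & \lambda_v & \lambda_1 & \lambda_v
  & 1 \wl p & q \wri v & q \wri 1 & 1 \wl p & p & H(v) & q & p \\
F & \rho_1 & \rho_1 & \rho_v & \rho_v
  & 1 \wl q & p \wri 1 & p \wri 1 & v \wl q & q & p & p & H(v)
\end{array}
\]
Now let $v$ be $1_e$, leaving $p$ arbitrary. Every $k_i$ becomes reflexivity by
\eqref{eq:units}, while $R(1_e) \equiv \rnat(q)$ and $L(1_e) \equiv \lnat(q)$ by
Lemma~\ref{lem:walls}. Hence, by \eqref{eq:EHlid},
\begin{align*}
E(1_e,p) &\equiv \lid\big(\lnat(p),\rnat(q);\ \ex(q,p);\ \rnat(q),\lnat(p)\big)
  \equiv \EH(p,q), \\
F(1_e,p) &\equiv \lid\big(\lnat(q),\rnat(p);\ \ex(p,q);\ \rnat(p),\lnat(q)\big)
  \equiv \EH(q,p). \qedhere
\end{align*}
\end{proof}


\section{Syllepsis}
A 3-loop at a point $\star : A$ is a 2-loop at the point $e \defeq 1_\star$ of the
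type $B \defeq (\star = \star)$, and $\EH$ is applied to 3-loops in this sense.
The main theorem of \cite{sojakova} reads as follows.\footnote{The display in
\cite[Theorem 2]{sojakova} has $\EH(q,p)$ on both sides. This is a misprint, as
the abstract and the accompanying diagram show.}

\begin{theorem}[Syllepsis]
Let $\star$ be a point of a type $A$ and let $p,q : 1_{1_\star} = 1_{1_\star}$.
Then
\[ \EH(q,p) = \EH(p,q)^{-1}. \]
\end{theorem}

\noindent Write $\Syl(p,q)$ for this identity type. We construct a term of it in
three steps.

\paragraph{Step 1}
\emph{Every 3-loop $q$ belongs to a family.} For $a : A$ and $x : \star = a$,
define $Q(x) : 1_x = 1_x$ by based path induction on $x$, with
$Q(1_\star) \defeq q$. Taking $a$ to be $\star$ gives a function
$Q : \prod_{x:B} (1_x = 1_x)$ with $Q(e) \equiv q$. This is the only place where
we use that $B$ is a loop space.

\paragraph{Step 2}
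\emph{For all 3-loops $p$ and $q$, there is a map $\Syl(1,q) \to \Syl(p,q)$.}
Apply Lemma~\ref{lem:free} to the family from Step~1. For $v : e = e$ and
$r : 1_e = v$, consider the type
\[ P(v,r) \defeq \big(F(v,r) = E(v,r)^{-1}\big). \]
By that lemma, $P(1_e,r) \equiv \Syl(r,q)$ for every loop $r : 1_e = 1_e$. A term
of $\Syl(1,q)$ is therefore a term of $P(1_e,1_{1_e})$, and based path induction
extends it to a term of $P(v,r)$ for all $v$ and $r$. Evaluating at $(1_e,p)$
gives a term of $\Syl(p,q)$.

\paragraph{Step 3}
\emph{Exchange the two loops.} For all $p$ and $q$ there is a map
$\Syl(p,q) \to \Syl(q,p)$, because $\EH(q,p) = \EH(p,q)^{-1}$ implies
\[ \EH(p,q) = \big(\EH(p,q)^{-1}\big)^{-1} = \EH(q,p)^{-1}. \]
By \eqref{eq:EH11}, reflexivity is a term of $\Syl(1,1)$. Its image under the
composite
\[ \Syl(1,1) \xrightarrow{\ \text{Step 2}\ } \Syl(q,1)
   \xrightarrow{\ \text{exchange}\ } \Syl(1,q)
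   \xrightarrow{\ \text{Step 2}\ } \Syl(p,q) \]
proves the theorem. \qed

\bigskip
The argument gives slightly more. The first use of Step~2 needs only the trivial
family $x \mapsto 1_{1_x}$, which exists in every type. So in an arbitrary type
$B$, the equation $\EH(q,p) = \EH(p,q)^{-1}$ holds for 2-loops $p,q$ at $e$ as
soon as $q$ is the value at $e$ of some $Q : \prod_{x:B} (1_x = 1_x)$. This
hypothesis is the type-theoretic analogue of membership in Gottlieb's evaluation
subgroup \cite{gottlieb}, and the conclusion parallels the classical vanishing of
Whitehead products with elements of that subgroup.


\begin{thebibliography}{99}

\bibitem{baker}
R.~Baker.
\emph{Eckmann-Hilton and the Hopf Fibration in Homotopy Type Theory}.
Honors thesis, University of Colorado Boulder, 2023.

\bibitem{cc}
E.~Cheng and A.~S.~Corner.
A higher-order Eckmann--Hilton argument.
arXiv:2606.12357, 2026.

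\bibitem{cubical}
The Cubical Agda library, module \texttt{Cubical.Homotopy.Loopspace}.\\
\texttt{https://github.com/agda/cubical}.

\bibitem{frrv}
E.~Finster, D.~Reutter, A.~Rice, and J.~Vicary.
A type theory for strictly unital $\infty$-categories.
In \emph{LICS 2022}. arXiv:2007.08307.

\bibitem{frv}
E.~Finster, A.~Rice, and J.~Vicary.
A syntax for strictly associative and unital $\infty$-categories.
arXiv:2302.05303, 2023.

\bibitem{gottlieb}
D.~H.~Gottlieb.
Evaluation subgroups of homotopy groups.
\emph{American Journal of Mathematics} 91 (1969), 729--756.

\bibitem{lb}
D.~R.~Licata and G.~Brunerie.
A cubical approach to synthetic homotopy theory.
In \emph{LICS 2015}.

\bibitem{rijke}
E.~Rijke.
A higher encode decode method.
HoTTEST seminar slides, April 8, 2021.

\bibitem{sojakova}
K.~Sojakova.
Syllepsis in homotopy type theory.
arXiv:2107.14283, 2021.

\bibitem{sk}
K.~Sojakova and G.~A.~Kavvos.
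Syllepsis in homotopy type theory.
In \emph{LICS 2022}, 29:1--29:12.

\bibitem{hott}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
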